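\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bX}{\mathbf X}
\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ln}{\mathfrak L_n}

\title{Necessary and Sufficient Conditions for the\\ LDP of Inhomogeneous U-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
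We determine exactly which real weights make an inhomogeneous U-statistic satisfy the mean-field Large Deviation Principle (LDP), jointly with the empirical measure, for all kernels with a given tail exponent $r\in[1,\infty]$. Nonnegative weights must converge in cut norm and define uniformly bounded multilinear forms on $L^r$. For signed weights the second condition is replaced by one on partitions of bounded entropy. This removes the $L^{q\Delta}$ hypothesis from a theorem of Bhattacharya, Deb and Mukherjee. For statistics indexed by the copies of a graph $H$ in $G(n,p)$, we deduce that the conditional LDP holds for all bounded kernels if and only if $np^{m_1(H)}\to\infty$, where $m_1(H)$ is the maximum $1$-density. We also find the exact threshold for $r<2$, for $r>|V(H)|$, and, for triangles, for $2<r<3$.
\end{abstract}

\noindent\textit{MSC2020 subject classifications.} 60F10, 05C80, 82B20.

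\section{Introduction}

Fix $v\ge2$, and write $\mathcal S(n,v)$ for the set of tuples $\bi=(i_1,\dots,i_v)$ of distinct elements of $[n]$. A \emph{weight tensor} is a real function $A_n$ on $\mathcal S(n,v)$. For a Polish space $\mathcal X$, a measurable kernel $\phi:\mathcal X^v\to\R$ and $x\in\mathcal X^n$, put
\begin{equation}\label{eq:U}
U(A_n,\phi;x):=\frac1{n^v}\sum_{\bi\in\mathcal S(n,v)}A_n(\bi)\,\phi(x_{i_1},\dots,x_{i_v}).
\end{equation}
Our subject is $U_n:=U(A_n,\phi;\bX)$, where $\bX=(X_1,\dots,X_n)$ is an i.i.d.\ sample from a probability measure $\mu$ on $\mathcal X$. Neither $A_n$ nor $\phi$ has to be symmetric. Three special cases guide the discussion.
\begin{itemize}
\item Let $H$ be a graph on $[v]$ with maximum degree $\Delta\ge1$, and let $Q_n$ be a symmetric matrix. The weights
\begin{equation}\label{eq:graph}
A_n(\bi)=\prod_{ab\in E(H)}Q_n(i_a,i_b)
\end{equation}
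give the inhomogeneous U-statistics of Bhattacharya, Deb and Mukherjee \cite{BDM}.
\item For $\phi(x)=x_1\cdots x_v$, the statistic is a random multilinear form, the Hamiltonian of a tensor Ising model.
\item For $\phi(x)=1\{x_1=\dots=x_v\}$ and a scaled adjacency matrix $Q_n$, it counts monochromatic copies of $H$ in a randomly colored graph.
\end{itemize}

For constant weights the Large Deviation Principle (LDP) for $U_n$ is classical \cite{EL,ES}. The main theorem of \cite{BDM} proves it for the weights \eqref{eq:graph} when $Q_n$ converges in cut distance and is bounded in $L^{q\Delta}$ for some $q>1$, under a tail condition on $\phi$ with the conjugate exponent. The $L^{q\Delta}$ bound excludes scaled adjacency matrices of sparse graphs. Trees $H$ are treated separately there, and \cite[Section 1.3]{BDM} asks whether the bound is needed in general, singling out triangles in $G(n,p)$ with $p\to0$.

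Malekian, Bhattacharya, Deb and Mukherjee \cite[Theorem 2.2]{MBDM} have since shown that, for finite $\mathcal X$, cut norm convergence of symmetric weight tensors is sufficient. For a connected $H$ which is not a tree, they obtain the LDP on $G(n,p)$ when $(n\log n)^{-1/\widetilde\Delta}\ll p\ll1$, where $\widetilde\Delta$ is the maximum degree of the $2$-core of $H$ \cite[Proposition 2.6]{MBDM}. In the converse direction, for $v=2$, finitely many colors and uniformly upper regular graphs, Borgs, Chayes, Cohn and Zhao \cite{BCCZ} proved that cut convergence is equivalent to an LDP for quotients.

We give a necessary and sufficient condition, valid for arbitrary real weights, all Polish spaces and every tail exponent (Theorem \ref{thm:main}). We then use it to find exact sparsity thresholds in $G(n,p)$ (Theorem \ref{thm:ER}). For monochromatic triangles the LDP with the mean-field rate function holds if and only if $p\gg n^{-2/3}$, whereas \cite{MBDM} requires $p\gg(n\log n)^{-1/2}$. All LDPs below have speed $n$, and our terminology is that of \cite{DZ}.

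\subsection{Main results}

We use the tail condition of \cite{BDM}, writing $r$ for the exponent called $p$ there.

\begin{defn}
For $r\in[1,\infty)$, the triple $(\mathcal X,\mu,\phi)$ is \emph{$r$-admissible} if some measurable $\psi:\mathcal X\to[0,\infty)$ satisfies
\[
|\phi(x_1,\dots,x_v)|\le\prod_{a=1}^v\psi(x_a),\qquad \E e^{\lambda\psi(X_1)^r}<\infty\quad\text{for all }\lambda>0.
\]
It is \emph{$\infty$-admissible} if $\phi$ is bounded. These classes shrink as $r$ grows.
\end{defn}

The following notation is used throughout.
\begin{itemize}
\item A vector $f\in\R^n$ is identified with the step function $u\mapsto f(\lceil nu\rceil)$. Likewise, a weight tensor is identified with a step function on $[0,1]^v$, which vanishes on cells with a repeated index. The norms $\|\cdot\|_r$ refer to Lebesgue measure, and $\N=\{1,2,\dots\}$.
\item For $B\in L^1([0,1]^v)$, set
\[
\|B\|_\square:=\sup_{S_1,\dots,S_v\subseteq[0,1]}\Big|\int_{S_1\times\dots\times S_v}B\Big|,\qquad
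\Lambda_r(B):=\sup_{f\ge0,\ \|f\|_r\le1}\int|B(u)|\prod_{a=1}^vf(u_a)\,du.
\]
If $B$ is a step function, it suffices to use unions of cells in the first supremum and vectors in the second.
\item $\mathcal M$ is the space of probability measures on $[0,1]\times\mathcal X$ with the weak topology, $\rho:=\mathrm U[0,1]\otimes\mu$, and $\Ln:=\frac1n\sum_i\delta_{(i/n,X_i)}$. We write $\cD_L$ for the set of $\nu\in\mathcal M$ with uniform first marginal and relative entropy $D(\nu|\rho)\le L$, and $\cD:=\bigcup_L\cD_L$.
\end{itemize}
For $A\in L^1([0,1]^v)$ with $\Lambda_r(A)<\infty$, an $r$-admissible triple and $\nu\in\cD$, let
\[
T_{A,\phi}(\nu):=\int A(u_1,\dots,u_v)\,\phi(x_1,\dots,x_v)\prod_{a=1}^v\nu(du_a,dx_a).
\]
The integral converges absolutely. This is clear for $r=\infty$. For $r<\infty$, take $f(u)=\E_\nu[\psi\mid u]$ and use Jensen's inequality and the entropy inequality $\int g\,d\nu\le D(\nu|\rho)+\log\int e^g\,d\rho$ to get
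\begin{equation}\label{eq:Tbound}
\sup_{\nu\in\cD_L}T_{|A|,|\phi|}(\nu)\le\Lambda_r(A)\big(L+\log\E e^{\psi(X_1)^r}\big)^{v/r}.
\end{equation}
The \emph{mean-field rate functions} are
\[
I(\nu,t):=\begin{cases}D(\nu|\rho)&\text{if }\nu\in\cD\text{ and }T_{A,\phi}(\nu)=t,\\ \infty&\text{otherwise,}\end{cases}
\qquad I_0(t):=\inf_\nu I(\nu,t).
\]

Our condition on the weights involves their quotients by partitions of $[n]$ with bounded entropy, which we encode by labellings.

\begin{defn}
Let $\cC_n(K)$ be the set of $c:[n]\to\N$ with $\sum_i\log c(i)\le Kn$. For $B\in L^1([0,1]^v)$ and $\bj\in\N^v$, put $B[c](\bj):=\int B(u)\prod_a1\{c(\lceil nu_a\rceil)=j_a\}\,du$. For a weight tensor $A_n$, define
\begin{align*}
N_{r,K}(A_n)&:=\sup\Big\{\sum_{\bj}|A_n[c](\bj)|\prod_{a=1}^vw(j_a):\ c\in\cC_n(K),\ w:\N\to[0,\infty),\ \|w\circ c\|_r\le1\Big\},\\
\tau_{K,m}(A_n)&:=\sup_{c\in\cC_n(K)}\sum_{\bj\notin[m]^v}|A_n[c](\bj)|.
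\end{align*}
We say that \emph{condition $(\mathrm C_r)$} holds if, for every $K>0$,
\[
\limsup_{n\to\infty}N_{r,K}(A_n)<\infty\quad(r<\infty),\qquad\quad
\lim_{m\to\infty}\limsup_{n\to\infty}\tau_{K,m}(A_n)=0\quad(r=\infty).
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $r\in[1,\infty]$, and let $A\in L^1([0,1]^v)$ satisfy $\Lambda_r(A)<\infty$, so that $I$ and $I_0$ are defined. For any sequence of real weight tensors $A_n$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $r$-admissible triple, $(\Ln,U_n)$ satisfies the LDP with the good rate function $I$.
\item[(b)] $\|A_n-A\|_\square\to0$, and for every $r$-admissible triple, $U_n$ satisfies the LDP with the good rate function $I_0$.
\item[(c)] $\|A_n-A\|_\square\to0$, and $(\mathrm C_r)$ holds.
\end{itemize}
\end{thm}

Cut norm convergence has to be included in (b), because relabelling the indices does not change the law of $U_n$. In most applications the labellings can be avoided.

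\begin{cor}\label{cor:pos}
Let $r$ and $A$ be as in Theorem \ref{thm:main}, and consider the conditions
\begin{equation}\label{eq:simple}
\|A_n-A\|_\square\to0,\qquad\limsup_{n\to\infty}\Lambda_r(A_n)<\infty.
\end{equation}
\begin{itemize}
\item[(i)] If $r<\infty$, then \eqref{eq:simple} implies (a).
\item[(ii)] If $A_n\ge0$, then \eqref{eq:simple} is equivalent to (a) for every $r\in[1,\infty]$. In particular, for nonnegative weights, (a) holds for bounded kernels if and only if $\|A_n-A\|_\square\to0$.
\end{itemize}
\end{cor}

\begin{remark}\label{rem:BDM}
Part (i) contains \cite[Theorem 1.1]{BDM}. After the relabelling which begins the proof there, the step functions $W_{Q_n}$ of the matrices $Q_n$ converge in cut norm to some $W$ and are bounded in $L^{q\Delta}$, with $q>1$. By \cite[Proposition 3.1]{BDM} and its proof, the functions $\prod_{ab\in E(H)}W_{Q_n}(u_a,u_b)$ are bounded in $L^q$ and converge in cut norm to $A=\prod_{ab\in E(H)}W(u_a,u_b)\in L^q$. Cells with a repeated index have total measure $O(1/n)$, so they carry $L^1$ mass $o(1)$. Finally, $\Lambda_r(\cdot)\le\|\cdot\|_q$ when $1/r+1/q=1$. For the V-statistic version see Remark \ref{rem:V}.
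\end{remark}

For signed weights, cut norm convergence alone is not sufficient once $\mathcal X$ is infinite, and boundedness in $L^1$ is not necessary.

\begin{ex}\label{ex:sign}
Let $v=2$, and let $\epsilon_n$ be a symmetric matrix with zero diagonal, off-diagonal entries $\pm1$ and operator norm $O(\sqrt n)$. Put $A_n=1+\sigma_n\epsilon_n$ off the diagonal, where $0\le\sigma_n=o(\sqrt n)$. Then $\|A_n-1\|_\square\to0$, but the LDP with rate $I_0$ holds for all bounded kernels if and only if $\sigma_n=o(\log^2n)$. The proof is in Section \ref{sec:aux}.
\end{ex}

\subsubsection{Sparse random graphs}

Let $H$ be a graph on $[v]$ with $e(H)\ge1$ edges and maximum degree $\Delta$, and let
\[
m_1(H):=\max\Big\{\frac{e(F)}{v(F)-1}:\ F\subseteq H,\ v(F)\ge2\Big\},
\]
where $v(F)$ and $e(F)$ count the vertices and edges of $F$. Let $G\sim G(n,p)$ be independent of $\bX$, with $p=p_n\in(0,1]$, and take $Q_n=G/p$ in \eqref{eq:graph}. The candidate limit is $A\equiv1$, for which $I_0(t)=\inf\{D(\pi|\mu):\int\phi\,d\pi^{\otimes v}=t\}$.

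Following \cite[Definition 1.3]{BDM}, we say that the \emph{conditional LDP} holds if, for every Borel set $E$ and $\vep>0$, with probability tending to one,
\begin{equation}\label{eq:cond}
-\inf_{E^\circ}I_0-\vep\le\frac1n\log\P(U_n\in E\mid G)\le\max\Big\{-\inf_{\bar E}I_0+\vep,\ -\frac1\vep\Big\}.
\end{equation}
The term $-1/\vep$ handles an infinite infimum. Write $\mathrm{LDP}(r)$ for the statement that the conditional LDP holds for every $r$-admissible triple.

\begin{thm}\label{thm:ER}\leavevmode
\begin{itemize}
\item[(i)] For $v<r\le\infty$, $\mathrm{LDP}(r)$ holds if and only if $np^{m_1(H)}\to\infty$. If this condition fails, then the conditional LDP fails already for the number of monochromatic copies of $H$, for every $k\ge2$ and every $\mu$ with support $[k]$.
\item[(ii)] For $1\le r<2$, $\mathrm{LDP}(r)$ holds if and only if $\liminf n^{r-1}p^\Delta>0$.
\item[(iii)] For $H=K_3$ and $2<r<3$, $\mathrm{LDP}(r)$ holds if and only if $\liminf n^{r+1}p^6>0$.
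\end{itemize}
\end{thm}

\begin{remark}
If $H$ contains a cycle, a subgraph attaining $m_1(H)$ lies in the $2$-core and has at least three vertices, so $m_1(H)\le3\widetilde\Delta/4$. Thus part (i) improves the range of \cite{MBDM} by a power of $n$ for every graph treated there. For $K_v$, the exponent changes from $1/(v-1)$ to $2/v$. For trees the condition is $np\to\infty$, while \cite{BDM} needs $np\gg\log n$ except for stars.
\end{remark}

\begin{remark}
For $H=K_3$ and $p=n^{-\alpha}$, the critical value of $\alpha$ is therefore
\[
\frac{r-1}2\quad(1\le r\le2),\qquad\frac{r+1}6\quad(2\le r\le3),\qquad\frac23\quad(3\le r\le\infty).
\]
The values at $r=2,3$ follow from monotonicity in $r$.
\end{remark}

\subsection{Overview of proof}

The main step is a tail bound for $U_n$ in terms of $N_{r,K}$ (Proposition \ref{prop:tail}). It says that a deviation of probability $e^{-O(n)}$ is already achieved, up to a constant factor, by a configuration which is constant on the parts of a partition of bounded entropy. After decoupling, the statistic is additive in each group of variables. A deviation event of an additive statistic contains a product set of probability $e^{-O(n)}$. We hit this set using one i.i.d.\ sequence shared by all indices, and label each index by its hitting time. Describing a sample by its position in a shared sequence is an idea from communication complexity \cite{HJMR}. The LDP then follows by exponential approximation, as in \cite{BDM}. Necessity rests on the fact that every labelling in $\cC_n(K)$ has probability $e^{-O(n)}$ under one fixed measure on $\N$.

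For random graphs, cut norm convergence comes from Janson's inequality and a union bound over vertex sets. This is the usual route to the vertex Ramsey threshold $n^{-1/m_1(H)}$ of \cite{LRV}. Upper bounds follow by taking complements, so no upper tail estimate is needed. Below the threshold we use a local recoloring, in the spirit of \cite{Sh}. Our bounds on $\Lambda_r$ combine a dyadic decomposition, as in \cite{FKS}, with a multiscale form of the deletion method \cite{JR}.

\subsection{Future scope}

For $2\le r\le v$ and general $H$, Corollary \ref{cor:pos} still gives the exact criterion, but we have not turned it into an explicit threshold for $p$. For triangles with $r\in\{2,3\}$ we have determined only the exponent. We also do not identify what replaces $I_0$ when $np^{m_1(H)}$ is bounded. At the critical scale, the minimum number of monochromatic copies of a strictly $1$-balanced graph is studied by spin glass methods in \cite{DGZ}.

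\section{Proofs of Main results}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:pos}}

We need two auxiliary results, which are proved in Section \ref{sec:aux}.

\begin{prop}\label{prop:tail}
For $b,L>0$ there are constants $K,C$, depending only on $b,L,v$, with the following property. Suppose either that $r<\infty$, $|\phi|\le\prod_a\psi(x_a)$ and $\E e^{\psi(X_1)^r}\le e^b$, or that $r=\infty$ and $|\phi|\le1$. Then every weight tensor $B$ on $\mathcal S(n,v)$ satisfies
\[
\P\big(|U(B,\phi;\bX)|>C\,N_{r,K}(B)\big)\le e^{-Ln}.
\]
\end{prop}

\begin{lmm}\label{lem:slow}
Let $1\le r<\infty$, and let $M_1<M_2<\cdots$ be positive integers. There is a probability measure $\mu_*$ on $\N$ such that $\sum_\ell e^{\lambda\ell^r}\mu_*(\ell)<\infty$ for all $\lambda$, and such that the following holds for all $n,k$. If $f\in[0,M_k]^n$ and $\|f\|_r\le1/k$, then the vector $\hat f:=\max(1,\lceil f\rceil)$ has $\mu_*^{\otimes n}(\hat f)\ge e^{-(1+2^r)n}$.
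\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(c)$\Rightarrow$(a).} A labelling $c\in\cC_n(K)$ exceeds $m$ on at most $Kn/\log m$ indices. If $r<\infty$ and $\log m\ge K$, take $w=1/2$ on $[m]$ and $w=\frac12(\log m/K)^{1/r}$ elsewhere. Then $\|w\circ c\|_r\le1$, which gives
\[
\tau_{K,m}(A_n)\le2^v(K/\log m)^{1/r}N_{r,K}(A_n).
\]
So $(\mathrm C_\infty)$ holds in all cases. For a continuous function $A'$ on $[0,1]^v$, let $A'_n(\bi):=A'(\bi/n)$ on $\mathcal S(n,v)$. Separating $\bj\in[m]^v$ from the other labels, we get
\[
N_{\infty,K}(A_n-A'_n)\le m^v\|A_n-A\|_\square+\tau_{K,m}(A_n)+\sup_{\mathrm{Leb}(E)\le vK/\log m}\int_E|A|+\|A-A'_n\|_1.
\]
Letting $n\to\infty$ and then $m\to\infty$ gives
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}N_{\infty,K}(A_n-A'_n)\le\|A-A'\|_1.
\end{equation}

Fix $L,\delta>0$. Call a modification of the weights or the kernel \emph{harmless} if it changes $U_n$ by at most $\delta$ outside an event of probability $O(e^{-Ln})$, and changes $T_{A,\phi}$ by at most $\delta$ on $\cD_L$. We make three such modifications.

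\emph{Step 1: a bounded kernel.} If $r=\infty$, put $\phi_1=\phi$. Otherwise let $b:=1+\log\E e^{\psi(X_1)^r}$, and for $R,M\ge1$ put
\[
\phi_1:=\phi\,1\{\max_a\psi(x_a)\le M\},\qquad\psi_{R,M}:=\psi1\{\psi\le M\}+R\psi1\{\psi>M\}.
\]
Then $R|\phi-\phi_1|\le\prod_a\psi_{R,M}(x_a)$. For each $R$, dominated convergence gives an $M$ with $\E e^{\psi_{R,M}(X_1)^r}\le e^b$. Apply Proposition \ref{prop:tail} and \eqref{eq:Tbound} to the kernel $R(\phi-\phi_1)$. The constants do not depend on $R$, so by $(\mathrm C_r)$ replacing $\phi$ with $\phi_1$ is harmless for large $R$.

\emph{Step 2: continuous weights.} We have $|T_{A-A',\phi_1}|\le\|\phi_1\|_\infty\|A-A'\|_1$ on $\cD$. By \eqref{eq:approx} and the case $r=\infty$ of Proposition \ref{prop:tail}, replacing $(A_n,A)$ with $(A'_n,A')$ is harmless if the continuous function $A'$ is close enough to $A$ in $L^1$.

\emph{Step 3: a continuous kernel.} Given $\lambda>0$, choose a bounded continuous $\phi_2$ such that $g:=|\phi_1-\phi_2|$ satisfies $\int e^{\lambda g}\,d\mu^{\otimes v}\le e$. This is possible because $\phi_1$ is an $L^1(\mu^{\otimes v})$ limit of uniformly bounded continuous functions. The mean of $g(X_{i_1},\dots,X_{i_v})$ over $\mathcal S(n,v)$ is an average of means of $k=\lfloor n/v\rfloor$ independent terms \cite{Ho}. Hence $\E e^{k\lambda U(1,g;\bX)}\le e^k$ by Jensen's inequality. With $s=(vL+1)/\lambda$, Markov's inequality and the entropy inequality give
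\[
\P(U(1,g;\bX)>s)\le e^{-kvL},\qquad\sup_{\nu\in\cD_L}T_{1,g}(\nu)\le s.
\]
As $A'$ is bounded, replacing $\phi_1$ with $\phi_2$ is harmless for large $\lambda$.

The functional $T':=T_{A',\phi_2}$ is defined and continuous on all of $\mathcal M$, and $U(A'_n,\phi_2;\bX)=T'(\Ln)+O(1/n)$. Therefore
\[
\limsup_{n\to\infty}\frac1n\log\P(|U_n-T'(\Ln)|>4\delta)\le-L,\qquad\sup_{\cD_L}|T_{A,\phi}-T'|\le3\delta.
\]
By \cite[Lemma 2.1]{BDM}, $\Ln$ satisfies the LDP with the good rate function equal to $D(\cdot|\rho)$ on $\cD$ and to $\infty$ elsewhere. Take $L=1/\delta\to\infty$. The continuous maps $\nu\mapsto(\nu,T'(\nu))$ then converge uniformly on level sets to $\nu\mapsto(\nu,T_{A,\phi}(\nu))$, and give exponentially good approximations of $(\Ln,U_n)$. The extended contraction principle \cite[Theorem 4.2.23]{DZ} yields (a).

\medskip
\textbf{(a)$\Rightarrow$(b).} The LDP for $U_n$ follows by contraction. Suppose that $\|A_n-A\|_\square\not\to0$. The cell averages of $A$ converge to $A$ in $L^1$. So there are $\vep>0$ and, along a subsequence, unions of cells $S_{1,n},\dots,S_{v,n}$ with
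\[
\Big|\int_{S_{1,n}\times\dots\times S_{v,n}}(A_n-A)\Big|\ge\vep.
\]
Let $\mu$ be uniform on $\mathcal X=\{0,1\}^v$, and let $\phi(x_1,\dots,x_v)=\prod_a(x_a)_a$. Let $x^n_i\in\mathcal X$ record which of the sets $S_{a,n}$ contain the $i$th cell. The values $(\nu_n,t_n)$ of $(\Ln,U_n)$ at $x^n$ satisfy $t_n=\int_{\prod_aS_{a,n}}A_n$.

Along a further subsequence, $\nu_n$ converges to some $\nu$, which lies in $\cD$ because $\mathcal X$ is finite. Then $\int_{\prod_aS_{a,n}}A\to T_{A,\phi}(\nu)$. Indeed, this holds for continuous $A$, and both sides are $1$-Lipschitz in $A\in L^1$. Also $\nu_n\notin\cD$, since its first marginal is atomic. Thus $I=\infty$ on the closure of $\{(\nu_n,t_n)\}$. This closed set has probability at least $2^{-vn}$ along the subsequence, contradicting (a).

\medskip
\textbf{(b)$\Rightarrow$(c).} The LDP upper bound, applied to the sets $\{|t|\ge s\}$, has the following consequence. If $n_k\to\infty$ and the configurations $x^k\in\mathcal X^{n_k}$ have probability at least $e^{-Ln_k}$, then
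\begin{equation}\label{eq:atom}
\limsup_{k\to\infty}|U(A_{n_k},\phi;x^k)|\le\sup_{\cD_{L+1}}|T_{A,\phi}|<\infty.
\end{equation}
Let $\mu_0(j):=6/(\pi j)^2$ on $\N$. Every $c\in\cC_n(K)$ satisfies $\mu_0^{\otimes n}(c)\ge e^{-(2K+1)n}$.

Suppose first that $r=\infty$ and $(\mathrm C_\infty)$ fails. Then there are $K,\vep>0$ with $\limsup_n\tau_{K,m}(A_n)>\vep$ for all $m$. Take $(\mathcal X,\mu)=(\N,\mu_0)$ and $L=2K+1$. If $|\phi|\le1$ and $\phi$ vanishes on $[m_0]^v$, then for every $R>0$,
\[
|T_{A,\phi}(\nu)|\le\int|A|1\{|A|>R\}+Rv\,\nu(x>m_0).
\]
By the entropy inequality, $\nu(x>m_0)\to0$ uniformly on $\cD_{L+1}$ as $m_0\to\infty$. So we can fix $m_0$ such that all these kernels have $\sup_{\cD_{L+1}}|T_{A,\phi}|\le\vep/2$.

Set $\phi=0$ on $[m_0]^v$, and extend it inductively. Suppose it is defined on $[m_{k-1}]^v$. Choose $n_k>n_{k-1}$ and $c_k\in\cC_{n_k}(K)$ with $\sum_{\bj\notin[m_{k-1}]^v}|A_{n_k}[c_k](\bj)|>\vep$, and put $m_k=\max c_k>m_{k-1}$. On $[m_k]^v\setminus[m_{k-1}]^v$ let $\phi=\pm\operatorname{sign}A_{n_k}[c_k]$. The common sign is chosen to agree with that of $\sum_{\bj\in[m_{k-1}]^v}A_{n_k}[c_k](\bj)\phi(\bj)$. Then $|U(A_{n_k},\phi;c_k)|>\vep$ for all $k$, contradicting \eqref{eq:atom}.

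Now suppose that $r<\infty$ and $\limsup_nN_{r,K}(A_n)=\infty$. By homogeneity there are $n_k\to\infty$, $c_k\in\cC_{n_k}(K)$ and $w_k\ge0$ with
\[
\|w_k\circ c_k\|_r\le1/k,\qquad\sum_{\bj}|A_{n_k}[c_k](\bj)|\prod_aw_k(j_a)\ge k.
\]
Apply Lemma \ref{lem:slow} with increasing integers $M_k\ge\max(w_k\circ c_k)$. Take $\mathcal X=\N^2$, $\mu=\mu_0\otimes\mu_*$ and $\psi(j,\ell)=\ell$. The configuration $x^k=(c_k,\hat w_k\circ c_k)$ has probability at least $e^{-(2K+2+2^r)n_k}$.

The kernels with finite norm $\sup|\phi|/\prod_a\psi(x_a)$ form a Banach space, and all of them are $r$-admissible. By \eqref{eq:atom}, the functionals $\phi\mapsto U(A_{n_k},\phi;x^k)$ are pointwise bounded on this space. Their norms equal $\sum_{\bj}|A_{n_k}[c_k](\bj)|\prod_a\hat w_k(j_a)\ge k$. This contradicts the uniform boundedness principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
The triangle inequality gives $N_{r,K}(A_n)\le\Lambda_r(A_n)$, which proves (i).

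Now let $A_n\ge0$. Given a vector $f\ge0$ with $\|f\|_r\le1$, take $c=1+\lfloor f\rfloor$ and $w(j)=j/2$. Then $c\in\cC_n(1)$, $\|w\circ c\|_r\le1$ and $w\circ c\ge f/2$. Hence $\Lambda_r(A_n)\le2^vN_{r,1}(A_n)$, which proves (ii) for $r<\infty$.

For $r=\infty$, cut norm convergence bounds $\Lambda_\infty(A_n)=\int A_n$. It also gives $(\mathrm C_\infty)$, because
\[
\tau_{K,m}(A_n)\le v\|A_n-A\|_\square+v\sup_{\mathrm{Leb}(E)\le K/\log m}\int_E|A|.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:V}
Let $V_n$ be obtained from $U_n$ by adding the tuples with repeated indices, with weights $A_n^\circ$. Suppose that $\|A_n^\circ\|_1\to0$ and $\limsup_n\Lambda_r(A_n^\circ)<\infty$, as is the case in Remark \ref{rem:BDM}. For $r<\infty$, in the notation of Step 1,
\[
|V_n-U_n|\le M^v\|A_n^\circ\|_1+R^{-1}\Lambda_r(A_n^\circ)\Big(\frac1n\sum_i\psi_{R,M}(X_i)^r\Big)^{v/r}.
\]
The last average exceeds $L+b$ with probability at most $e^{-Ln}$. So $V_n$ and $U_n$ are exponentially equivalent and satisfy the same LDP. For $r=\infty$ this is immediate.
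\end{remark}

\subsection{Proof of Theorem \ref{thm:ER}}

A \emph{copy} of $F\subseteq H$ is a tuple $(i_a)_{a\in V(F)}$ of distinct vertices such that $i_ai_b$ is an edge of $G$ for every $ab\in E(F)$. We abbreviate $m_1=m_1(H)$, and write
\[
R_a(x):=n^{1-v}\sum_{\bi:\,i_a=x}A_n(\bi)
\]
for the normalized number of copies of $H$ with $a$ placed at $x$. The next three lemmas are proved in Section \ref{sec:aux}.

\begin{lmm}\label{lem:cut}
If $np^{m_1}\to\infty$, then $\|A_n-1\|_\square\to0$ in probability, and $\Lambda_r(A_n)$ is bounded in probability for every $r>v$.
\end{lmm}

\begin{lmm}\label{lem:norm}
Under the condition on $p$ in part (ii) or part (iii) of Theorem \ref{thm:ER}, with $r$ and $H$ as specified there, $\limsup_n\E\Lambda_r(A_n)<\infty$.
\end{lmm}

\begin{lmm}\label{lem:color}
Let $A_n$ be any nonnegative weight tensor, let $k\ge2$, and let $\phi=1\{x_1=\dots=x_v\}$ on $[k]^v$. Put
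\[
d(x,y):=n^{-v}\sum_{\bi\ni x,y}A_n(\bi),\qquad\chi:=\sum_{x\in[n]}\max_{y\ne x}d(x,y).
\]
For every $\delta\in(0,1/2]$,
\[
\min_{z\in[k]^n}U(A_n,\phi;z)\le(k^{1-v}+v^2\delta^2)\|A_n\|_1-\delta(2k)^{-v}\chi.
\]
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
\emph{Sufficiency.} Since $m_1\le\Delta$ and $m_1(K_3)=3/2$, each of the three conditions implies $np^{m_1}\to\infty$. By Lemmas \ref{lem:cut} and \ref{lem:norm}, $\|A_n-1\|_\square\to0$ in probability and $\Lambda_r(A_n)$ is bounded in probability.

Suppose that, for some $E$ and $\vep$, \eqref{eq:cond} fails with probability bounded below along a subsequence. Along it we can then select graphs which violate \eqref{eq:cond} and whose weights satisfy \eqref{eq:simple}. Using the constant weight $1$ for the remaining $n$, we contradict Corollary \ref{cor:pos}.

\medskip
\emph{Necessity in (i).} Suppose the conditional LDP holds for monochromatic copies. Here $I_0=\infty$ outside $[k^{1-v},1]$, and $I_0(1)<\infty$. Every coloring has probability at least $(\min_j\mu(j))^n$, and the maximum of $U_n$ is $\|A_n\|_1$. Therefore
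\begin{equation}\label{eq:range}
\|A_n\|_1=1+o_P(1),\qquad\min_zU(A_n,\phi;z)\ge k^{1-v}-o_P(1).
\end{equation}

Assume that $np^{m_1}$ is bounded along a subsequence, and restrict to it. Let $F$ attain $m_1$, and fix distinct $a,b\in V(F)$. Let $Y(x)$ count the copies of $F$ with $i_a=x$. Every $F'\subseteq F$ containing $a$ satisfies $e(F)-e(F')\ge m_1(v(F)-v(F'))$. Condition on a given tuple with $i_a=x$ being a copy of $H$, and classify the copies of $F$ by their overlap $F'$ with it. The conditional mean of $Y(x)$ is then at most
\[
C\sum_{F'\subseteq F,\ a\in V(F')}n^{v(F)-v(F')}p^{e(F)-e(F')}\le C_1
\]
for a constant $C_1\ge1$. With $L=8C_1$, the variable $\frac1n\sum_xR_a(x)1\{Y(x)>L\}$ has mean at most $1/8$. It is thus at most $1/4$ with probability at least $1/2$.

If $Y(x)\le L$, then $i_b$ takes at most $L$ values among the copies of $H$ with $i_a=x$, so $\max_yd(x,y)\ge R_a(x)/(nL)$. By \eqref{eq:range}, it follows that $\chi\ge1/(2L)$ with probability at least $1/2-o(1)$. On this event, Lemma \ref{lem:color} with $\delta=(2k)^{-v}/(4Lv^2)$ gives a coloring of value at most $k^{1-v}-v^2\delta^2+o_P(1)$. This contradicts \eqref{eq:range}.

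\medskip
\emph{Necessity in (ii) and (iii).} Assume $\mathrm{LDP}(r)$. Bounded kernels are $r$-admissible, so the previous step gives $np^{m_1}\to\infty$, and in particular $np\to\infty$. Let $a$ have degree $\Delta$ in $H$. By Lemma \ref{lem:cut}, $\|R_a-1\|_1\le2\|A_n-1\|_\square=o_P(1)$. With probability tending to one the average degree is at most $2np$, and so some vertex $x$ has degree at most $4np$ and $R_a(x)\in[1/2,2]$.

In case (ii), let $S$ be the neighborhood of $x$, and put $\gamma=p$. In case (iii), let $S$ consist of the other vertices of the triangles containing $x$, and put $\gamma=np^3$. In both cases $|S|\le4\gamma n$, and every copy of $H$ with $i_a=x$ places the neighbors of $a$ in $S$. The vector $f=1+n^{1/r}1_{\{x\}}+\gamma^{-1/r}1_S$ has $\|f\|_r\le6$, and therefore
\[
6^v\Lambda_r(A_n)\ge\frac{R_a(x)}n\,n^{1/r}\gamma^{-\Delta/r}\ge\frac12\big(n^{r-1}\gamma^\Delta\big)^{-1/r}.
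\]

If the stated condition on $p$ fails, the right side tends to infinity along a subsequence. So there are $n_1<n_2<\cdots$ such that, with probability at least $1/2$, some vector $f\ge0$ has $\|f\|_r\le1/k$ and $\int A_{n_k}\prod_af(u_a)\,du\ge k$. Such a vector is bounded by $n_k$. Take $\mu=\mu_*$ from Lemma \ref{lem:slow} with $M_k=n_k$, and $\phi(x)=x_1\cdots x_v$. This triple is deterministic and $r$-admissible. With probability at least $1/2$,
\[
\P(U_{n_k}\ge k\mid G)\ge e^{-(1+2^r)n_k}.
\]
Since $I_0$ has bounded level sets, this contradicts \eqref{eq:cond} for $E=[s,\infty)$ with $s$ large.
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:aux}

The following lemma compresses one group of variables.

\begin{lmm}\label{lem:compress}
For $b,L>0$ there is $L'=L'(b,L)$ with the following property. Let $\eta\ge0$ satisfy $\E e^{\eta(X_1)}\le e^b$, let $P\subseteq[n]$, and let $Y$ be independent of $X_P=(X_i)_{i\in P}$. Let $\Phi(x,y)=\sum_{i\in P}h_i(x_i,y)$, with each $h_i$ real and measurable. If $\P(\Phi(X_P,Y)>t)\ge e^{-Ln}$, then there are $c:P\to\N$ and $z:\N\to\mathcal X$ such that
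\[
\sum_{i\in P}\big[\log c(i)+\eta(z(c(i)))\big]\le L'n,\qquad\P(\Phi(z\circ c,Y)>t)\ge e^{-L'n}.
\]
\end{lmm}

\begin{proof}
Put $E_i(x,y):=\{x':h_i(x',y)\ge h_i(x,y)\}$ and $q_i(x,y):=\mu(E_i(x,y))$. For fixed $y$ we have $\P(q_i(X_i,y)\le s)\le s$, and so $\E q_i(X_i,y)^{-1/2}\le2$. With $L_1=2L+3$, independence and Markov's inequality give
\[
\P\Big(\prod_{i\in P}q_i(X_i,Y)<e^{-L_1n}\Big)\le2^ne^{-L_1n/2}\le\tfrac12e^{-Ln}.
\]
Hence, for $y$ in a measurable set of probability at least $\frac12e^{-Ln}$, there is an $x$ with $\Phi(x,y)>t$ and $\prod_iq_i(x_i,y)\ge e^{-L_1n}$. Fix such $y$ and $x$, and write $E_i=E_i(x_i,y)$ and $q_i=\mu(E_i)$. Note that $\Phi(\cdot,y)>t$ on all of $\prod_iE_i$.

Let $\xi=(\xi(1),\xi(2),\dots)$ be i.i.d.\ with law $\mu$, independent of $Y$, and let $c(i):=\min\{j:\xi(j)\in E_i\}$. Then $\Phi(\xi\circ c,y)>t$. The variable $c(i)$ is geometric with mean $1/q_i$, and $\xi(c(i))$ has law $\mu(\cdot\mid E_i)$. Jensen's inequality gives
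\[
\E\log c(i)\le\log(1/q_i),\qquad\E\eta(\xi(c(i)))\le b+\log(1/q_i).
\]
So, with probability at least $1/2$, the \emph{cost} $\sum_i[\log c(i)+\eta(\xi(c(i)))]$ is at most $L_2n$, where $L_2=4L_1+2b$.

We have shown that, with probability at least $\frac14e^{-Ln}$ over $(\xi,Y)$, some $c$ has cost at most $L_2n$ and satisfies $\Phi(\xi\circ c,Y)>t$. The number of maps $c$ with $\sum_i\log c(i)\le L_2n$ is at most
\[
e^{2L_2n}\sum_c\prod_ic(i)^{-2}\le e^{(2L_2+1)n}.
\]
Therefore a single $c$ works with probability at least $e^{-L'n}$, where $L'=L+2L_2+3$. By Fubini's theorem we can also fix a suitable value $z$ of $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
For an ordered partition $\mathcal P=(P_1,\dots,P_v)$ of $[n]$, with empty parts allowed, let $U_{\mathcal P}$ be the part of the sum $U=U(B,\phi;\cdot)$ in which $i_a\in P_a$ for all $a$. Averaging over the $v^n$ such partitions gives
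\begin{equation}\label{eq:decouple}
U=v^v\operatorname{Ave}_{\mathcal P}U_{\mathcal P}.
\end{equation}
Suppose that $t\ge0$ and $\P(|U|>v^vt)>e^{-Ln}$. Then $\P(\pm U_{\mathcal P}>t)\ge(2v)^{-n}e^{-Ln}$ for some $\mathcal P$ and some sign.

Each tuple in $U_{\mathcal P}$ has exactly one index in $P_a$, so $U_{\mathcal P}$ is additive in the variables of $P_a$. Apply Lemma \ref{lem:compress} successively to $P_1,\dots,P_v$, with $\eta=\psi^r$, or with $\eta=0$ if $r=\infty$. At stage $a$ the earlier groups are frozen, and $Y$ consists of the later groups. We end with a configuration $x$, of the form $z_a\circ c_a$ on $P_a$, for which $|U_{\mathcal P}(x)|>t$.

For $i\in P_a$ put $c(i):=v(c_a(i)-1)+a\le vc_a(i)$. Then $x=z\circ c$ for some $z:\N\to\mathcal X$. Let $w=\psi\circ z$, or $w=1$ if $r=\infty$. The cost bounds give $c\in\cC_n(K)$ and $\|w\circ c\|_r\le K$ for some $K=K(b,L,v)\ge1$. Consequently
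\[
t<\Big|\sum_{\bj:\ j_a\equiv a\ (\mathrm{mod}\ v)\ \forall a}B[c](\bj)\,\phi(z(j_1),\dots,z(j_v))\Big|\le K^vN_{r,K}(B).
\]
The proposition follows with $C=(vK)^v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slow}]
Let $\omega(\ell):=\min\{k:M_k\ge\ell\}$, and let $\mu_*(\ell)$ be proportional to $e^{-\omega(\ell)\ell^r}$. The moment condition holds since $\omega(\ell)\to\infty$. The normalizing sum is less than $1$, so $\mu_*(\ell)\ge e^{-\omega(\ell)\ell^r}$. Finally, $\omega(\hat f_i)\hat f_i^r\le1+k2^rf_i^r$, and these terms sum to at most $(1+2^r)n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
For large $n$, every nonempty $F\subseteq H$ satisfies
\begin{equation}\label{eq:m1}
n^{v(F)-1}p^{e(F)}\ge(np^{m_1})^{v(F)-1}\ge1.
\end{equation}
Let $W$ count the copies of $H$ in a box $S_1\times\dots\times S_v\subseteq[n]^v$. Janson's inequality \cite[Theorem 2.14]{JLR} states that $\P(W\le\E W-s)\le e^{-s^2/(2\Gamma)}$, where $\Gamma$ is the expected number of ordered pairs of these copies, equal or not, which share an edge. By \eqref{eq:m1},
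\[
\Gamma\le C\sum_{F\subseteq H,\ e(F)\ge1}n^{2v-v(F)}p^{2e(H)-e(F)}\le\frac{C'(n^vp^{e(H)})^2}{n\cdot np^{m_1}}.
\]
Fix $\vep>0$. A union bound over the $2^{vn}$ boxes shows that, with probability tending to one, the integral of $A_n-1$ over every box is at least $-\vep$. Since $\operatorname{Var}W\le\Gamma$, also $\int(A_n-1)\le\vep$ with probability tending to one. The complement of a box is a disjoint union of $2^v-1$ boxes, so these two events imply $\|A_n-1\|_\square\le2^v\vep$.

Next fix $k\in\N$, and condition on the presence of at most $k$ given copies of $H$ with $i_a=x$. Classifying by the overlap with their union, the expected number of copies with $i_a=x$ is at most $C_k\sum_{F\ni a}n^{v-v(F)}p^{e(H)-e(F)}$. By \eqref{eq:m1} this is $O(n^{v-1}p^{e(H)})$. Induction gives $\E R_a(x)^k=O(1)$, so $\|R_a\|_k$ is bounded in probability. If $1/k+v/r\le1$, $f\ge0$ and $\|f\|_r\le1$, two applications of H\"older's inequality give
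\[
\int A_n\prod_af(u_a)\,du\le\prod_a\Big(\int R_af^v\Big)^{1/v}\le\prod_a\|R_a\|_k^{1/v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:color}]
Give the tuple $\bi$ the mass $n^{-v}A_n(\bi)$. Color the indices uniformly at random, so that the expected monochromatic mass is $k^{1-v}\|A_n\|_1$. Independently, mark each index with probability $\delta$. Let $M_x(j)$ be the mass of the tuples containing $x$ whose other entries are all unmarked and of color $j$. It is independent of the mark and color of $x$. Now recolor each marked $x$ with a color minimizing $M_x$.

Tuples without a marked entry are unaffected. Tuples with two or more marked entries have expected mass at most $v^2\delta^2\|A_n\|_1$. Among tuples whose only marked entry is $x$, the expected monochromatic mass decreases by
\[
\delta\,\E\Big[\frac1k\sum_jM_x(j)-\min_jM_x(j)\Big]\ge\frac\delta k\,\E|M_x(1)-M_x(2)|.
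\]
Fix $y\ne x$, and put $s=(1-\delta)/k\ge1/(2k)$. Let $D_j$ be the value of $M_x(1)-M_x(2)$ when $y$ is set to be unmarked with color $j$. Then $\E(D_1-D_2)=2s^{v-2}d(x,y)$, and so
\[
\E|M_x(1)-M_x(2)|\ge s\,\E(|D_1|+|D_2|)\ge2s^{v-1}d(x,y).
\]
Maximizing over $y$ and summing over $x$ completes the proof.
\end{proof}

The proof of Lemma \ref{lem:norm} uses two properties of the random graph.

\begin{lmm}\label{lem:graph}
Let $p=\kappa n^{-\alpha}$ with $\kappa>0$ and $0<\alpha<1$. There is a constant $C_0$ such that the following hold with probability $1-O(n^{-e(H)})$.
\begin{itemize}
\item[(i)] Let $F\subseteq H$, and let $(S_a)_{a\in V(F)}$ be disjoint nonempty vertex sets. There are sets $Z_{ab}\subseteq S_a\times S_b$, for $ab\in E(F)$, with $|Z_{ab}|\le C_0\max(|S_a|,|S_b|)\log n$, such that at most $(3p)^{e(F)}\prod_a|S_a|$ copies of $F$ in $\prod_aS_a$ have $(i_a,i_b)\notin Z_{ab}$ for all $ab\in E(F)$.
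\item[(ii)] For every vertex set $S$ with $|S|\le n^{\alpha/2}$, the edges meeting $S$ can be oriented with all out-degrees at most $C_0$.
\end{itemize}
\end{lmm}

\begin{proof}
(i) Process the edges $ab$ of $F$ in nondecreasing order of $s=\max(|S_a|,|S_b|)$. Initially all tuples of $\prod_aS_a$ survive. When $ab$ is processed, let $w(x,y)$ be the fraction of surviving tuples with $(i_a,i_b)=(x,y)$. (If none survive, we are done.) Let $Z_{ab}$ consist of the $k=\lfloor C_0s\log n\rfloor$ edges of $G$ in $S_a\times S_b$ with the largest $w$, or all such edges if there are fewer. Ties are broken in a fixed order. Keep the tuples for which $(i_a,i_b)$ is an edge outside $Z_{ab}$, and let $\zeta$ be the fraction kept.

Sum $\prod_{l\le k}w(e_l)$ over all sequences $e_1,\dots,e_k$ of distinct edges of $G$ in $S_a\times S_b$. The sum is at least $\zeta^k$, because any $k$ edges leave weight at least $\zeta$ unused. Its mean is at most $p^k$, because $w$ is independent of the edges between $S_a$ and $S_b$. Thus $\P(\zeta>3p)\le3^{-k}$.

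This event is specified by the list of edges of $F$ processed so far and the sets at their endpoints. All those sets have size at most $s$, so there are $O(n^{vs})$ specifications. For large $C_0$, a union bound over them and over $s\ge1$ proves (i).

(ii) Take $C_0$ large and even. The probability that some $k\le2n^{\alpha/2}$ vertices span at least $C_0k/2$ edges is at most
\[
\sum_{1\le k\le2n^{\alpha/2}}n^k(kp)^{C_0k/2}=O(n^{-e(H)}).
\]
Exclude this event. Suppose a nonempty graph formed by edges meeting $S$ has minimum degree at least $C_0$, and has $s$ vertices in $S$. If it has at most $2s$ vertices, they form an excluded set. Otherwise, its $s$ vertices in $S$ and any $s$ others span at least $C_0s$ edges, which is also excluded. So we can repeatedly remove a vertex of degree less than $C_0$, orienting its remaining edges outwards.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
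We always have $\Lambda_r(A_n)\le p^{-e(H)}$, which settles $r=1$. In the other cases $p\ge p_*:=\kappa n^{-\alpha}$ for some $\kappa>0$ and all large $n$, with $\alpha=(r-1)/\Delta$ or $\alpha=(r+1)/6$ respectively. Keep each edge of $G$ with probability $p_*/p$, and let $A_n^*$ be the weight tensor of the resulting $G(n,p_*)$. Then $A_n=\E[A_n^*\mid G]$, and convexity gives $\E\Lambda_r(A_n)\le\E\Lambda_r(A_n^*)$.

So we may assume $p=\kappa n^{-\alpha}$. It is then enough to bound $\Lambda_r(A_n)$ by a constant outside an event of probability $O(n^{-e(H)})$. In particular, we may assume the conclusions of Lemma \ref{lem:graph}.

Write $|f|_r=(\sum_x|f(x)|^r)^{1/r}$ for the unnormalized norm. Let $J\subseteq[v]$, and let $e(J)$ count the edges of the induced graph $H[J]$. For nonnegative vectors $(f_a)_{a\in J}$ with disjoint supports and $|f_a|_r\le1$, put
\[
\Sigma_J(f):=\sum_{\text{copies }\bi\text{ of }H[J]}\ \prod_{a\in J}f_a(i_a).
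\]
By \eqref{eq:decouple} and scaling, it suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma_{[v]}(f)\le Cp^{e(H)}n^{v(1-1/r)}\quad\text{for all such }f.
\end{equation}

\emph{A decomposition.} Fix $L\ge1$. Call a copy \emph{heavy} if $f_a(i_a)^r>1/L$ for some $a$. Each set $\{f_a^r>1/L\}$ has at most $L$ elements. Copies with $f_a(i_a)\le n^{-v}$ for some $a$ contribute at most $1$ in total. All remaining copies lie in $O(\log^vn)$ boxes $\prod_aS_a$, where
\[
S_a=\{x:1/s_a<f_a(x)^r\le2/s_a\},\qquad s_a\in\{2L,4L,\dots\},\qquad|S_a|\le s_a.
\]
Apply Lemma \ref{lem:graph}(i) in each nonempty box, and call a copy \emph{exceptional} if it uses one of the sets $Z_{ab}$. The other copies in the box contribute at most $Cp^{e(J)}\prod_a|f_a1_{S_a}|_1$. Summing over boxes gives
\begin{equation}\label{eq:split}
\Sigma_J(f)\le1+Cp^{e(J)}\prod_{a\in J}|f_a|_1+\Sigma^{\rm heavy}+\Sigma^{\rm exc},
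\end{equation}
where the last two terms are the contributions of the heavy and exceptional copies.

\medskip
\emph{The case $1<r<2$.} Take $L=n^{\alpha/2}$. For $b\in J$, let $d_b(J)$ count the neighbors of $b$ outside $J$. Given distinct vertices $y=(y_a)_{a\notin J}$, let $V_b(y)$ be the set of vertices outside $y$ which are adjacent to $y_a$ for each such neighbor $a$. Since $np^\Delta=\kappa^\Delta n^{2-r}$, the Chernoff bound allows us to assume that $|V_b(y)|\le2np^{d_b(J)}$ for all $J,b,y$.

Let $\Theta(J)$ be the supremum of $\Sigma_J(f)$ over all $y$ and all $f$ as above with $f_b$ supported in $V_b(y)$. Put
\[
\theta(J):=p^{e(J)}\prod_{b\in J}\big(np^{d_b(J)}\big)^{1-1/r},\qquad\Theta(\emptyset)=\theta(\emptyset)=1.
\]
We show by induction on $|J|$ that
\begin{equation}\label{eq:ind}
\Theta(J)\le C\max_{J'\subseteq J}\theta(J').
\end{equation}

H\"older's inequality gives $|f_b|_1\le(2np^{d_b(J)})^{1-1/r}$. Suppose first that some $b$ is isolated in $H[J]$. Then $\Sigma_J(f)\le|f_b|_1\Theta(J\setminus b)$. Also $\theta(J'\cup b)=\theta(J')(np^{d_b(J)})^{1-1/r}$ for $J'\subseteq J\setminus b$, so \eqref{eq:ind} follows.

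Now suppose that $H[J]$ has no isolated vertex, and put $\Theta':=\max_{a\in J}\Theta(J\setminus a)$. Let $ab$ be an edge of $H[J]$, and let $Z\subseteq[n]^2$ have sections $Z(x)$. Fix $i_a=x$, and restrict the vectors of the neighbors of $a$ to the neighborhood of $x$. This shows that the copies with $(i_a,i_b)\in Z$ contribute at most
\begin{equation}\label{eq:pin}
\Theta'\sum_xf_a(x)\,|f_b1_{Z(x)}|_r\le\Theta'\,|f_a|_{r'}\Big(\sum_{(x,x')\in Z}f_b(x')^r\Big)^{1/r},
\end{equation}
where $r'=r/(r-1)$. Since $r'>r$, we have $|f_a|_{r'}\le1$.

For the copies which are heavy at $a$, choose a neighbor $b\in J$, and orient the edges meeting $\{f_a^r>1/L\}$ by Lemma \ref{lem:graph}(ii). By \eqref{eq:pin}, the copies in which $i_b$ points to $i_a$ contribute at most $C_0\Theta'$. The same holds for the others, on exchanging $a$ and $b$. So $\Sigma^{\rm heavy}\le C\Theta'$.

For the exceptional copies, fix a box and an edge $ab$ with $s_a\le s_b$. Then
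\[
|f_a1_{S_a}|_{r'}\le2s_a^{1-2/r}\le2L^{1-2/r},\qquad\sum_{(x,x')\in Z_{ab}}f_b(x')^r\le2C_0\log n.
\]
Applying \eqref{eq:pin} in each box gives $\Sigma^{\rm exc}\le CL^{1-2/r}(\log n)^{v+1}\Theta'\le C\Theta'$. Now \eqref{eq:split} yields $\Theta(J)\le C(1+\theta(J)+\Theta')$, which proves \eqref{eq:ind}.

Finally, let $e(J,J^c)$ count the edges of $H$ between $J$ and its complement. As $r<2$, we have $re(J^c)+e(J,J^c)\le\Delta|J^c|$. Therefore
\[
\Big(\frac{\theta([v])}{\theta(J)}\Big)^r=n^{(r-1)|J^c|}\,p^{re(J^c)+e(J,J^c)}\ge\big(n^{r-1}p^\Delta\big)^{|J^c|}=\kappa^{\Delta|J^c|}.
\]
Thus $\Theta([v])\le C\theta([v])$, which is \eqref{eq:goal}.

\medskip
\emph{The case $H=K_3$ and $2<r<3$.} Put $t:=n^2p^3=\kappa^3n^{(3-r)/2}$. The right side of \eqref{eq:goal} has order $t^{1-2/r}$. Since $|f_a|_1\le n^{1-1/r}$, the first two terms of \eqref{eq:split} are $O(t^{1-2/r})$. Take $L=t^{(1-2/r)/3}$.

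After enlarging $C_0$, we may assume two further properties. First, any two vertices have at most $C_0$ common neighbors. This fails with probability at most $n^2(np^2)^{C_0}$, and $np^2=\kappa^2n^{(2-r)/3}$. Second, every vertex lies in at most $C_0t$ triangles. This follows from the Chernoff bound, applied to its degree and then to the number of edges in its neighborhood.

By symmetry, it suffices to bound the contribution of the heavy triangles with $i_1\in S:=\{f_1^r>1/L\}$. Let $S'$ be the set of vertices with at least two neighbors in $S$, so $|S'|\le C_0L^2$. At most $2C_0^2L^3=O(t^{1-2/r})$ of these triangles have $i_2$ or $i_3$ in $S'$, and each contributes at most $1$.

For $x\in S$ and $a=2,3$, let $g_a(x)$ be the $\ell^r$ norm of $f_a$ on the neighbors of $x$ outside $S'$. These sets are disjoint for different $x$, so $|g_a|_r\le1$. The neighborhood of $x$ induces at most $C_0t$ edges, with maximum degree at most $C_0$. Applying H\"older's inequality over those edges, and then over $x$, bounds the contribution of the remaining heavy triangles by
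\[
Ct^{1-2/r}\sum_{x\in S}f_1(x)g_2(x)g_3(x)\le Ct^{1-2/r}|f_1|_3|g_2|_3|g_3|_3\le Ct^{1-2/r}.
\]
The last step uses $r<3$.

Now let $\mathcal E$ be the number of exceptional triangles in a box, where by symmetry $s_1\le s_2\le s_3$. They contribute at most $C\mathcal E(s_1s_2s_3)^{-1/r}$. We count them in three ways: by their edge in some $Z_{ab}$, by their vertex in $S_1$, and by their edge between $S_1$ and $S_2$. For the last count, apply Lemma \ref{lem:graph}(i) to a single edge. This gives
\[
\mathcal E\le C\log n\cdot\min\big\{s_3,\ ts_1,\ \max(s_2,ps_1s_2)\big\}.
\]
If $ps_1\le1$, then
\[
\Big(\frac{\mathcal E}{C\log n}\Big)^r\le s_3\,s_2\,(ts_1)^{r-2}\le s_1s_2s_3\,t^{r-2}\cdot L^{r-3}.
\]
If $ps_1>1$, then
\[
\Big(\frac{\mathcal E}{C\log n}\Big)^r\le s_3\,(ps_1s_2)^{3-r}(ts_1)^{2(r-2)}\le s_1s_2s_3\,t^{r-2}\cdot p^{3-r}t^{r-2}.
\]
Both $L^{r-3}$ and $p^{3-r}t^{r-2}\asymp n^{-(3-r)(7-2r)/6}$ decay as powers of $n$. Summing over the $O(\log^3n)$ boxes gives $\Sigma^{\rm exc}=o(t^{1-2/r})$, and \eqref{eq:goal} follows.
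\end{proof}

\begin{proof}[Proof of Example \ref{ex:sign}]
The operator norm bound gives $\sum_i|(\epsilon_n1_S)_i|=O(n^{3/2})$ for every $S\subseteq[n]$. Hence $\|\epsilon_n\|_\square=O(n^{-1/2})$, and $\|A_n-1\|_\square\to0$. Since $\tau_{K,m}$ is a seminorm and constant weights satisfy $(\mathrm C_\infty)$, Theorem \ref{thm:main} reduces the claim to deciding when $\sigma_n\epsilon_n$ satisfies $(\mathrm C_\infty)$.

Let $c\in\cC_n(K)$. By the bound above, each row and column of $\epsilon_n[c]$ has $\ell^1$ norm $O(n^{-1/2})$. At most $4Kn/\log n$ indices have a label above $n^{1/4}$. Therefore
\[
\tau_{K,m}(\epsilon_n)\le O(n^{-1/4})+(4K/\log n)^2.
\]
Conversely, give $\lfloor n/\log n\rfloor$ indices distinct labels in $(m,n]$, and give the others the label $1$. This labelling lies in $\cC_n(1)$, so $\tau_{1,m}(\epsilon_n)\ge(1-o(1))/\log^2n$ for each fixed $m$. Thus $(\mathrm C_\infty)$ holds if and only if $\sigma_n=o(\log^2n)$.
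\end{proof}

\end{document}
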